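\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ka}{{\sf K}}
\newcommand{\La}{{\sf L}}
\newcommand{\lk}{{\rm lk}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}

\begin{document}
\title{Tverberg's theorem with constraints via vertex orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hell's Tverberg theorem with constraints says that, for a prime power $q$,
the $q$ faces in the topological Tverberg theorem can be chosen to contain no
edge of a given graph, provided that its components are complete graphs, stars,
paths or cycles, and that $q$ is large enough for each of them.

We give a short proof, with all of the original bounds. The chessboard
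connectivity theorem and the three nerve arguments of the original proof are
replaced by one induction, an ordered version of an argument of Engstr\"om.
Each of the four families is then settled by numbering its vertices.
\end{abstract}

\section{Introduction}\label{sec-intro}

Fix integers $d\geq 1$ and $q\geq 2$, and put $N=(d+1)(q-1)$. By Tverberg's
theorem of 1966~\cite{Tv}, every affine map from the $N$-simplex $\sigma^N$ to
$\R^d$ identifies points of $q$ pairwise disjoint faces. Continuity is enough
when $q$ is a prime, by work of B\'ar\'any, Shlosman and Sz\H{u}cs~\cite{BSS},
and when $q$ is a prime power, by work of \"Ozaydin~\cite{Oz} and
Volovikov~\cite{Vo}.

\begin{theorem}\label{thm-ttt}
If $q$ is a prime power and $f:\|\sigma^N\|\to\R^d$ is continuous, then
$\sigma^N$ has pairwise disjoint faces $F_1,\ldots,F_q$ with
$f(\|F_1\|)\cap\cdots\cap f(\|F_q\|)\neq\emptyset$.
\end{theorem}

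Such faces form a {\it Tverberg partition} of $f$. Vu\v{c}i\'c and
\v{Z}ivaljevi\'c~\cite{VZ}, and Sch\"oneborn and Ziegler~\cite{SZ}, found
Tverberg partitions that keep prescribed disjoint pairs of vertices apart.
Hell~\cite{He} allowed the pairs to overlap.

\begin{definition*}
A graph $G$ on vertices of $\sigma^N$ is a {\it constraint graph} if each
continuous map $\|\sigma^N\|\to\R^d$ admits a Tverberg partition in which no
face contains both ends of an edge of $G$.
\end{definition*}

Our aim is a short proof of his main result~\cite[Theorem~3]{He}.

\begin{theorem}[Hell]\label{thm-hell}
For a prime power $q>2$, a subgraph of the $1$-skeleton of $\sigma^N$ is a
constraint graph whenever it is
\begin{enumerate}[\rm i)]
\item a complete graph $K_l$ with $2l<q+2$,
\item a star $K_{1,l}$ with $l<q-1$,
\item a path of any length, where $q>3$,
\item a cycle of any length, where $q>4$, or
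\item a vertex-disjoint union of graphs of these four kinds.
\end{enumerate}
\end{theorem}

We derive all five items from one inequality. Suppose that the vertices of $G$
are linearly ordered. Two distinct vertices are {\it siblings} if they are not
adjacent, but have a common neighbor that precedes both of them. The {\it load}
of a vertex $w$ is
\[
\lambda(w)=2\cdot\#\{\text{earlier neighbors}\}
+\#\{\text{later neighbors}\}+\#\{\text{siblings}\}.
\]

\begin{theorem}\label{thm-order}
Let $q$ be a prime power and $G$ a graph on the vertex set of $\sigma^N$. If
the vertices can be ordered so that every load is less than $q$, then $G$ is a
constraint graph.
\end{theorem}

For suitable orders the loads of $K_l$, of $K_{1,l}$, of a path and of a cycle
are at most $2l-2$, $l+1$, $3$ and $4$. These are exactly the four bounds of
Theorem~\ref{thm-hell}.

\medskip
{\bf On earlier proofs.} The difficulty in Theorem~\ref{thm-hell} is to show
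that the complex of partial proper $q$-colorings of $G$ is highly connected.
Hell does this family by family. For i) he quotes the theorem of Bj\"orner,
Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c~\cite{BLVZ} on chessboard complexes.
For ii)--iv) he gives three arguments with the nerve theorem, of which the last
needs further auxiliary complexes and separate calculations for short cycles.
For v) he uses the connectivity of joins.

Engstr\"om~\cite{En} found a uniform argument under the hypothesis
$q>2|N(w)|+|N^2(w)|$ for all $w$, where $N(w)$ and $N^2(w)$ are the sets of
vertices at distance one and two from $w$. Engstr\"om and Nor\'en~\cite{EN}
recast it in terms of vertex decomposability. This criterion gives i), but not
ii)--iv): it asks for $q>2l$ in the case of $K_{1,l}$, and for $q>6$ in the case
of long paths and cycles. Recently M.~and P.~Blagojevi\'c~\cite{BB} recovered
Theorem~\ref{thm-hell} within a study of graphs whose blocks are chordal graphs
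or cycles, which also treats affine maps for arbitrary $q$. Their general
condition requires $q$ to be at least twice the maximal degree, and stars enter
as a separate case.

The proof below is closest to that of Engstr\"om. The recursion in
Lemma~\ref{lem-main} is taken from~\cite{En,EN}, and its two cases correspond to
his two types of ``squids''. Induction over partial chessboards goes back to
Ziegler~\cite{Zi}, the use of deletions and links for independence complexes is
familiar from Meshulam~\cite{Me}, and lists of admissible colors also occur
in~\cite{BB}. Our addition is to run the recursion always at the first remaining
vertex of a fixed order, and to do the count that this choice permits: a later
neighbor costs $1$ instead of $2$, and a vertex at distance two costs nothing
unless it is a sibling. This saving is what lets a single induction, with no
nerve theorem, chessboard theorem or join inequality, reach all of Hell's
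bounds.

\medskip
Section~\ref{sec-prel} collects the two topological tools.
Theorems~\ref{thm-hell} and~\ref{thm-order} are proved in
Section~\ref{sec-proof}, up to one lemma, which is the content of
Section~\ref{sec-conn}.

\section{Preliminaries}\label{sec-prel}

From now on $q=p^r$ with $p$ prime, $[q]=\{1,\ldots,q\}$, and $V$ is the vertex
set of $\sigma^N$, so that $|V|=N+1$. Simplicial complexes are finite and contain
the empty face. The geometric realization of $\Ka$ is $\|\Ka\|$.

\medskip
{\bf Rook placements.} Let $G$ be a graph on $V$. We view $V\times[q]$ as a
board, the {\it square} $(v,c)$ lying in {\it row} $v$ and {\it column} $c$. Two
distinct squares {\it attack} each other if they lie in the same row, or if they
lie in the same column and their rows are adjacent in $G$. For
$A\subseteq V\times[q]$, let $\La[A]$ be the simplicial complex of all sets of
pairwise non-attacking squares of $A$. We abbreviate $\La=\La[V\times[q]]$. Read
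column by column, a face of $\La$ is a list of $q$ pairwise disjoint subsets of
$V$, none of which contains an edge of $G$.

\medskip
{\bf Acyclic complexes.} A complex $\Ka$ is {\it $k$-acyclic} if
$\tilde H_j(\Ka;\Z_p)=0$ for all $j\leq k$. Thus every complex is
$(-2)$-acyclic, $(-1)$-acyclic means having a vertex, and a cone is $k$-acyclic
for all $k$. For a vertex $y$ of $\Ka$, the {\it deletion} $\Ka-y$ consists of
the faces not containing $y$, and the {\it link} $\lk(y)$ consists of those
$F\in\Ka-y$ with $F\cup\{y\}\in\Ka$.

\begin{lemma}\label{lem-glue}
If $\Ka-y$ is $k$-acyclic and $\lk(y)$ is $(k-1)$-acyclic, then $\Ka$ is
$k$-acyclic.
\end{lemma}

\begin{proof}
The complex $\Ka$ is the union of $\Ka-y$ and the cone $y*\lk(y)$, which meet in
$\lk(y)$. The claim follows from the exact Mayer--Vietoris sequence
$\tilde H_j(\Ka-y)\to\tilde H_j(\Ka)\to\tilde H_{j-1}(\lk(y))$.
\end{proof}

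{\bf Equivariant maps.} A group action is {\it fixed point free} if no point is
fixed by the whole group. The only result we quote is the Borsuk--Ulam type
theorem behind Theorem~\ref{thm-ttt}, on which~\cite{He,En,EN} rely as well.

\begin{proposition}[Volovikov~\cite{Vo}]\label{prop-vol}
Let $(\Z_p)^r$ act simplicially on a complex $\Ka$ and orthogonally on the sphere
$S^n$, and let the actions on $\|\Ka\|$ and $S^n$ be fixed point free. If $\Ka$
is $n$-acyclic, then no continuous map $\|\Ka\|\to S^n$ is equivariant.
\end{proposition}

Volovikov states the hypothesis on $\Ka$ in cohomology, which is equivalent
because $\Z_p$ is a field.

\section{Proof of Theorems~\ref{thm-hell} and~\ref{thm-order}}\label{sec-proof}

We begin with the usual test map, as in~\cite[Section~6.4]{Ma} and~\cite{He}.

\begin{proof}[Proof of Theorem~\ref{thm-order}]
Since all loads are less than $q$, Lemma~\ref{lem-main} below shows that $\La$
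is $(N-1)$-acyclic.

Let $f:\|\sigma^N\|\to\R^d$ be continuous. Grouping its barycentric coordinates
by columns, write a point of $\|\La\|$ as $x=t_1x_1\oplus\cdots\oplus t_qx_q$.
Here $t_c\geq0$ is the total weight of column $c$, and the point
$x_c\in\|\sigma^N\|$ is defined whenever $t_c>0$. Set
\[
g_c(x)=(t_c,\,t_cf(x_c))\in\R^{d+1},
\]
with $g_c(x)=0$ for $t_c=0$. The maps $g_c$ are continuous, as $f$ is bounded.
If $g_1(x)=\cdots=g_q(x)$ for some $x$, then all $t_c$ equal $1/q$ and
$f(x_1)=\cdots=f(x_q)$. The supports of $x_1,\ldots,x_q$ are pairwise disjoint
and contain no edge of $G$, so they form the required Tverberg partition.

Suppose that there is no such $x$. Subtracting the mean from the vectors
$g_c(x)$ and normalizing, we obtain a continuous map from $\|\La\|$ to the unit
sphere $S^{N-1}$ of the $N$-dimensional space
\[
\{(z_1,\ldots,z_q)\in(\R^{d+1})^q \mid z_1+\cdots+z_q=0\}.
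\]
Identify $[q]$ with $(\Z_p)^r$, and let this group permute the columns and the
vectors $z_c$ by translation. Our map is then equivariant. Both actions are
fixed point free: the support of a fixed point of $\|\La\|$ would contain a whole
row, and a fixed point of the sphere would have $z_1=\cdots=z_q=0$. This
contradicts Proposition~\ref{prop-vol}.
\end{proof}

If one wants the faces to cover $V$, the unused vertices can be added one at a
time, since each has fewer than $q$ neighbors.

\begin{proof}[Proof of Theorem~\ref{thm-hell}]
Vertices of $\sigma^N$ outside the given graph are added as isolated vertices;
they have load $0$. By Theorem~\ref{thm-order}, it is enough to name an order
with all loads less than $q$.

\smallskip
i) {\it Complete graphs.} Take any order. There are no siblings, so all loads are
at most $2(l-1)<q$.

\smallskip
ii) {\it Stars.} Put the center first. Its load is $l$. A leaf has one earlier
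neighbor and $l-1$ siblings, so its load is $l+1<q$.

\smallskip
iii) {\it Paths.} Order the vertices along the path. Each has at most one earlier
and at most one later neighbor. Hence there are no siblings, and all loads are at
most $3<q$.

\smallskip
iv) {\it Cycles.} The triangle is covered by i). Label a cycle of length
$l\geq4$ so that it reads $2,1,3,4,\ldots,l$, and order the vertices by their
labels. Only the vertex $1$ has two later neighbors, so $2$ and $3$ are the only
siblings. The load is $2$ at the vertex $1$, it is $2+1+1$ at the vertices $2$
and $3$, it is $2+2$ at the vertex $l$, and $2+1$ elsewhere. Thus all loads are at
most $4<q$.

\smallskip
v) {\it Disjoint unions.} Concatenate the orders of the components. This changes
no load.
\end{proof}

\section{Connectivity for partial boards}\label{sec-conn}

Let $G$ be a graph on the linearly ordered set $V$. Denote by $a(u,w)$ the
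contribution of $u$ to the load of $w$:
\[
a(u,w)=\begin{cases}
2&\text{if $u$ is an earlier neighbor of $w$,}\\
1&\text{if $u$ is a later neighbor or a sibling of $w$,}\\
0&\text{otherwise.}
\end{cases}
\]
The induction removes one row $u$ at a time, in such a way that every other row
$w$ loses at most $a(u,w)$ squares.

\begin{lemma}\label{lem-main}
Let $U\subseteq V$ and $A\subseteq U\times[q]$. If every row $w\in U$ contains
more than $\sum_{u\in U}a(u,w)$ squares of $A$, then $\La[A]$ is
$(|U|-2)$-acyclic. In particular, $\La$ is $(N-1)$-acyclic if all loads are less
than $q$.
\end{lemma}

\begin{proof}
We use induction on $|U|$; for $U=\emptyset$ there is nothing to prove. Let $v$
be the first vertex of $U$. By hypothesis $A$ has a square $x=(v,c)$. List the
squares of $A$ that attack $x$ as $y_1,\ldots,y_m$, starting with those in row
$v$ and ending with those in column $c$. Put
\[
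A_i=A\setminus\{y_{i+1},\ldots,y_m\}\qquad(0\leq i\leq m).
\]
Then $\La[A_0]$ is a cone with apex $x$, and $A_m=A$. For $i\geq1$, the deletion
of $y_i$ from $\La[A_i]$ is $\La[A_{i-1}]$, and its link is $\La[B_i]$, where
$B_i$ is the set of squares of $A_{i-1}$ that do not attack $y_i$. By
Lemma~\ref{lem-glue}, applied $m$ times, it suffices to show that each
$\La[B_i]$ is $(|U|-3)$-acyclic.

Let $u$ be the row of $y_i$. The set $B_i$ has no square in this row. So the
induction hypothesis applies to $U\setminus\{u\}$ and $B_i$, and finishes the
proof, once we know the following:
\begin{quote}
Each row $w\in U\setminus\{u\}$ contains at most $a(u,w)$ squares of
$A\setminus B_i$.
\end{quote}
Suppose that $z$ is such a square. Then $z$ attacks $y_i$ or is one of
$y_{i+1},\ldots,y_m$.

\smallskip
{\it Case 1: $y_i=(v,c')$, so $u=v$.} The square $z$ attacks $(v,c')$ or $(v,c)$
from another row. Hence $z$ is one of the two squares $(w,c')$ and $(w,c)$, and
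$w$ is adjacent to $v$. Since $v$ precedes $w$, we have $a(u,w)=2$.

\smallskip
{\it Case 2: $y_i=(u,c)$ with $u$ adjacent to $v$.} Now $y_{i+1},\ldots,y_m$ all
lie in column $c$, in rows adjacent to $v$. Hence $z$ is the single square
$(w,c)$, and $w$ is adjacent to $u$ or to $v$. If $w$ is not adjacent to $u$, then
$v$ is a common neighbor preceding both, so $u$ and $w$ are siblings. Either way
$a(u,w)\geq1$.
\end{proof}

\section*{Final remarks}

Siblings are at distance two, so $\lambda(w)\leq2|N(w)|+|N^2(w)|$ in every
order. Theorem~\ref{thm-order} therefore contains Engstr\"om's criterion. Three
more examples follow, in which $\Delta$ is the maximal degree. The first two are
due to~\cite{BB}.
\begin{itemize}
\item A chordal graph has an order in which the later neighbors of each vertex
are pairwise adjacent. There are then no siblings, so $q>2\Delta$ suffices.
\item In a forest with $\Delta\geq2$, order each non-trivial tree by distance
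from one of its leaves. The loads are at most $2+(\Delta-1)+(\Delta-2)$, so
$q\geq2\Delta$ suffices.
\item In $K_{k,l}$, put the side with $k$ vertices first. The loads are $l$ and
$2k+l-1$, so $q\geq2k+l$ suffices. For $k=1$ this is
Theorem~\ref{thm-hell}~ii).
\end{itemize}

Two known problems lie beyond this count. The last vertex of a cycle always has
load at least $4$, and the number of siblings of a vertex can be quadratic
in~$\Delta$.

\begin{problem*}[Hell~\cite{He}]
For $q=4$, is every cycle of length at least five a constraint graph?
\end{problem*}

\begin{problem*}[Engstr\"om~\cite{En}]
Is there a constant $K$ such that every graph of maximal degree $\Delta$ is a
constraint graph for all prime powers $q>K\Delta$?
\end{problem*}

\end{document}
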